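\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fa{\mathfrak a}
\def\h{{\bf h}}\def\bk{{\bf k}}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\la{\lambda}
\def\<{\langle}\def\>{\rangle}
\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cD{\mathcal D}\def\cB{\mathcal B}
\def\Res{{\rm Res}}\def\ord{{\rm ord}_p}\def\disc{{\rm disc}}
\def\ch{{\rm ch}\,}\def\tor{{\rm tor}}
\def\pf{\noindent{\bf Proof. }}\def\qed{\quad$\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\begin{document}

\begin{center}{\Large\bf Extended vertex operator algebras of affine type\\ in arbitrary characteristic}\end{center}
\begin{center}
Claude\\
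Autonomous unpublished manuscript
\end{center}

{\bf Abstract} We determine the fields over which Li's complete reducibility theorem for the extended vertex operator (super)algebras $V[L]$ holds. For every semisimple Lie algebra and all positive levels, the reduction of $V[L]$ modulo $p$ is regular if and only if it is simple, and this happens exactly under an explicit arithmetic condition on $p$. At all such primes, twisted modules are completely reducible, and the irreducible modules and the fusion rules are those of characteristic zero. The lattice need not be definite.

\section{Introduction}

A vertex operator (super)algebra is well understood once its irreducible modules are listed, its modules are known to be completely reducible, and its fusion rules are computed. Many of the algebras for which this has been done are defined over $\Z$, and one may ask at which primes these results survive reduction. We answer this question for the extended algebras of affine type.

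Feigin and Miwa [FM] constructed extensions $A_k$ of the tensor product of $L_{sl(2)}(k,0)$ with a free boson. Building on [DLM], Li [Li2] constructed extensions $V[L]$ of $V=L_{\fg}(\bk,0)\otimes M_{\h'}(1,0)$ for every semisimple $\fg$. Theorem 4.4 of [Li2] is proved over $\C$, for $L$ with positive definite projection to $\h'$. It says that every weak $V[L]$-module, possibly twisted by an automorphism of finite order fixing $V$, is a direct sum of explicit irreducible modules $W(\la,\g)[L]$. Li also reduced the fusion rules to those of $L_{\fg}(\bk,0)$. Over $\C$, extensions are now treated by tensor categories [CKM]. In particular, every simple $\Z_{\ge0}$-graded conformal extension of a strongly rational vertex operator algebra is strongly rational [CMSY]. That theory is not available in prime characteristic.

In prime characteristic, lattice vertex algebras and their graded modules were studied in [Mu], [MZ] and [GL], and affine vertex algebras in [JLM]. The irreducibility of the level one Weyl modules of types $A,D,E$ is decided by [DKK] and [BK]. At higher level, Lai [La] found many reducible Weyl modules, for primes that need not be small.

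Our main results are Theorems \ref{tmain} and \ref{tfusion}. Let $V[L]_\F$ be the reduction of the standard integral form of $V[L]$ to an algebraically closed field $\F$ of characteristic $p$. We do not assume $L$ definite. We prove that $V[L]_\F$ is regular if and only if it is simple. For $p>0$ this holds if and only if $p$ does not divide a certain integer $\disc(L)$ and every simple factor of $\fg$ is {\em good at} $p$. Apart from some level one cases, a factor of level $k$ is good when $p\nmid\ell$ and $p$ splits completely in the field generated by its global dimension. Here $\ell=r^\vee(k+h^\vee)$, and $r^\vee$ is the lacing number. In that case the irreducible modules, twisted or not, and the fusion rules are as over $\C$. For Li's algebras $A_k(\fg)$ with $k\ge4$, the whole condition is
$$p\equiv\pm1\pmod \ell .$$
Thus the theorem typically holds at infinitely many primes and fails at infinitely many. At the primes where it fails, we show that every irreducible weak module is still a quotient of a reduction of some $W(\la,\g)[L]$. We do not determine the fusion rules at those primes or the modules of the simple quotient, and we consider only the standard integral form.

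The proofs have three parts. First, we compute the Gram determinants of the integral modules and decide when they are prime to $p$ by means of a Dirichlet series. The formula is an affine analogue of Jantzen's sum formula ([J], II.8). Deriving such formulas from Euler characteristics is an idea of Andersen and Kulkarni [AK], and the use of crystal bases for vanishing theorems goes back to [W]. Second, we realize a weak module as a subquotient of $V[L]_\F[z]$. This makes the divided powers act on it with the correct relations. Third, we obtain the fusion rules from the Perron--Frobenius theorem and a form of the degeneration argument of [TUY].

The paper is organized as follows. Section 2 introduces the integral forms. Section 3 contains the determinant formula and the irreducibility criterion. In Section 4 we treat weak modules and fusion rules, and then specialize to $A_k(\fg)$.

\section{Integral forms and loop modules}

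In this section we recall the algebras $V[L]$ and define their integral forms. We then introduce a category of modules for the divided powers.

\subsection{The algebras $V[L]$ over $\Z$}

Let $\fg=\fg_1\oplus\cdots\oplus\fg_r$ be semisimple, with Cartan subalgebra $\h$ and the usual lattices $P,Q,P^\vee,Q^\vee$. Long roots have square length $2$. Fix positive integers $\bk=(k_1,\dots,k_r)$, and let $P_\bk$ be the set of dominant weights of level at most $\bk$. Let $\h'$ be a finite-dimensional space with a nondegenerate symmetric form. Set
$$W(\la,\g)=L_\fg(\bk,\la)\otimes M_{\h'}(1,\g)\quad(\la\in P_\bk,\ \g\in\h'),\qquad V=W(0,0).$$
On $H=\h\oplus\h'$ let $B$ be the form equal to $k_i\<\cdot,\cdot\>$ on $\h_i$ and to $\<\cdot,\cdot\>$ on $\h'$. Write $\b=\b''+\b'$ for $\b\in H$.

Let $L\subset H$ have a $\Z$-basis $\b_1,\dots,\b_d$. Assume that $B$ is integral on $L$, that $\b_j''\in P^\vee$, and that the $\b'_j$ form a basis of $\h'$. Let $L'$ be their $\Z$-span. These are the hypotheses of [Li2, Theorem 4.4] without the positivity of $L'$. We allow $L=0$. For a root $\a$ of $\fg_i$ put $k_\a=2k_i/\<\a,\a\>$. Set
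$$\disc(L)=|\det L'|\cdot|P/Q|.$$
This is an integer, and the lattice $\Gamma=Q^\vee\oplus L$ satisfies $|\det\Gamma|=\disc(L)\prod_{\a\ {\rm simple}}k_\a$.

Call $(\la,\g)$ {\em integral} if $\la(\b'')+\<\g,\b'\>\in\Z$ for all $\b\in L$. By [Li2, Section 3], $A:=V[L]=\C[L]\otimes V$ is a vertex superalgebra, and $W(\la,\g)[L]=\C[L]\otimes W(\la,\g)$ is an $A$-module for integral $(\la,\g)$.

Fix a Chevalley basis $x_\a$. Write $x^{(n)}=x^n/n!$ and $x[f]=\Res_t f(t)x(t)$. For $\b\in H$ set
$$S^\pm(\b,y)=\exp\Big(\sum_{n\ge1}\b(\pm n)y^n/n\Big).$$
Series with the same sign commute, and
\begin{equation}\label{erel}
\begin{split}
S^+(\b,y)S^-(\tilde\b,\tilde y)&=(1-y\tilde y)^{-B(\b,\tilde\b)}S^-(\tilde\b,\tilde y)S^+(\b,y),\\
S^\pm(\b,y)\,x_\a[f]^{(n)}S^\pm(\b,y)^{-1}&=x_\a[(1-yt^{\pm1})^{-\a(\b)}f]^{(n)}.
\end{split}
\end{equation}
Put $b_{\a,n}=x_\a(-1)^{(n)}{\bf 1}$, which vanishes for $n>k_\a$. We call the $b_{\a,n}$ and the $e^{\pm\b_j}$ the {\em generators}. Li's formulas give
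\begin{equation}\label{efields}
Y(b_{\a,n},z)=x_\a(z)^{(n)},\qquad Y(e^\b,z)=S^-(\b,z)S^+(-\b,z^{-1})e_\b z^{\b(0)}.
\end{equation}
Here $e_\b$ sends $e^{\tilde\b}\otimes w$ to $\pm e^{\b+\tilde\b}\otimes w$ for a weight vector $w$. Conjugation by $e_\b$ multiplies the field of a generator by a power of $z$ and a sign. The first formula in (\ref{efields}) gives the recursion
\begin{equation}\label{erec}
x_\a(m)^{(n)}=(b_{\a,n})_{n(m+1)-1}-\sum\prod_j x_\a(j)^{(n_j)}.
\end{equation}
The sum is over $\sum n_j=n$, $\sum jn_j=nm$, with all $n_j<n$. It is finite on each vector.

Let $U_\Z=U^-U^0U^+$ be the Kostant form of $U(\hat\fg)$, generated by the $e_i^{(n)},f_i^{(n)}$. Write $h_i=[e_i,f_i]$, and let $\bar\a_i$ be the finite part of the affine simple root $\a_i$. We use two standard theorems.

(U1) [G], [Mi]. Ordered products, in any fixed order, of the $x_\a(m)^{(n)}$ and the coefficients of $\exp(\sum_j h(jm)y^j/j)$, with $h$ a simple coroot, give bases of $U^\pm$.

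(U2) [Lu]. Let $\Lambda$ be the highest weight of $L_\fg(\bk,\la)$. The lattice $L_\Z(\la)=U_\Z v_\la$ is the quotient of $U^-$ by $\sum_i\sum_{n>\Lambda(h_i)}U^-f_i^{(n)}$.

Let $\cS^\pm$ be the ring generated by the coefficients of $S^\pm(\b,y)$, $\b\in L$, and put $\cU^\pm=\cS^\pm U^\pm$. Set
$$W_\Z(\la)=\cS^-L_\Z(\la)\subset W(\la,\g).$$
It is stable under $U_\Z$ and $\cS^\pm$, and as a module for these it does not depend on $\g$. Monomials in the coefficients of the $S^-(\b_j,y)$, applied to a basis of $L_\Z(\la)$, form a basis. Indeed, we have
\begin{equation}\label{etri}
S^-(\b_j,y)=S^-(\b_j',y)S^-(\b''_j,y),
\end{equation}
so these vectors are unitriangular, for the degree in $M_{\h'}(1,\g)$, with respect to the tensor product basis built from the $\b'_j$.

\begin{lem}
The vertex subring of $A$ generated by the generators is $A_\Z=\Z[L]\otimes W_\Z(0)$. For integral $(\la,\g)$, the lattice $\Z[L]\otimes W_\Z(\la)$ in $W(\la,\g)[L]$ is an $A_\Z$-module.
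\end{lem}

\pf By (\ref{efields}), these lattices are stable under the modes of the generators, hence under the subring $A'$. Conversely, $A'$ is stable under $U_\Z$ by (\ref{erec}). Let $\b=\pm\b_j$. Conjugation by $e_\b$ or by $S^-(\b,y)$ multiplies each generating field by an integral series. Since $e_\b{\bf 1}=e^\b$ and $S^-(\b,y){\bf 1}=e_\b^{-1}Y(e^\b,y){\bf 1}$, both operators preserve $A'$.\qed

For affine and lattice algebras this lemma is in [Mc]. A subscript $\F$ denotes the tensor product of these lattices with a field $\F$.

\subsection{Loop modules}

\begin{de}{\em
A {\em loop module} over $\F$ is a weight module of level $\bk$ for $U_\F$, with weight-preserving series $S^\pm(\b_j,y)$ satisfying the relations above, such that each vector is killed by the $f_i^{(n)}$ for large $n$ and by all but finitely many homogeneous components of $\cU^+$. A nonzero weight vector is {\em singular} if every homogeneous component of $\cU^+$ other than the scalars kills it.}
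\end{de}

Every nonzero loop module has a singular vector. The anti-involution $x_\a(m)\mapsto x_{-\a}(-m)$, $h(m)\mapsto h(-m)$ defines a contravariant form with $(v_\la,v_\la)=1$, which is integral on $W_\Z(\la)$. The loop module $W_\F(\la)$ is irreducible exactly when this form is nondegenerate on it.

\begin{lem}\label{lloop}
A singular vector of weight $\la$ has $\la\in P_\bk$ and generates a quotient of $W_\F(\la)$. If all $W_\F(\la)$ are irreducible, every loop module is a direct sum of them.
\end{lem}

\pf By $SL_2$-theory and (U2), $\la\in P_\bk$ and the vector generates a quotient of $L_\F(\la)$ under $U_\F$. The resulting map on $W_\F(\la)=\cS^-\otimes L_\F(\la)$ is a homomorphism by (\ref{erel}).

Let $w$ be a weight vector of a loop module $M$. Grade $M\otimes\F[q^{\pm1}]$ by letting an operator of degree $m$ also multiply by $q^m$. The submodule $\cU^-\cU^+(w\otimes1)$ maps onto the submodule generated by $w$. Since $\cU^+(w\otimes1)$ is finite-dimensional, it has a finite graded filtration with factors $W_\F(\la)$. So it suffices to split a graded extension of two such factors. If the highest weight of the quotient is not below that of the submodule, its highest weight vector lifts to a singular vector, and the first assertion splits the extension. Otherwise apply this to the contravariant dual.\qed

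\section{Determinants and irreducibility}

In this section we decide when the modules $W_\F(\la)$ are irreducible. Unless $L$ is mentioned, $\fg$ is simple and the level is $k$. Put $K=k+h^\vee$, $K_\a=2K/\<\a,\a\>$ and $\ell=\max_\a K_\a=r^\vee K$. The null root is $\delta$.

\subsection{A vanishing theorem}

Write $H_j(M)={\rm Tor}_j^{U^-}(\Z,M)$. Here weights include their $\delta$-component.

\begin{prop}\label{pvanish}
If $\nu<\Lambda$ are dominant of level $k$, then $H_j(L_\Z(\Lambda))_\nu=0$ for all $j$.
\end{prop}

\pf For $w$ in the affine Weyl group let $M_w=U^-v_{w\Lambda}\subset L_\Z(\Lambda)$. Let $N_w=U^-v_{-w\nu}$, inside the integrable module of lowest weight $-\nu$. We must show that $H_\bullet(N_w\otimes M_w)_0$ vanishes for $w=1$. We first show that it is independent of $w$.

We use the following results of Kashiwara ([Ka1], Sections 3 and 4; [Ka2], Sections 2.5--2.8). Let $v_\mu$ be an extremal vector of an integrable highest or lowest weight module. Then $U^-v_\mu$ is spanned by a subset of the global basis. This subset meets each $i$-string in the whole string, in its lowest element, or not at all. If $\mu(h_i)\ge0$, the subset for $\mu$ is the union of the $i$-strings that meet the subset for $s_i\mu$. Filtering by the length of strings gives layers that are direct sums of Weyl modules $\Delta(m)$ for the $i$-th $SL_2$, with the strings as standard bases.

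So if $\mu(h_i)\ge0$, then $U^-v_\mu$ is stable under the $e_i^{(n)}$. Over the ring $U_i$ generated by the $f_i^{(n)}$, the quotient $X=U^-v_\mu/U^-v_{s_i\mu}$ is filtered by the modules $\Delta(m)/\Z v_{-m}$. Such a module is $\Delta(m-1)$ with $h_i$-weights shifted by $1$.

Let $E$ be a $U^-$-submodule of an integrable module, stable under the $e_i^{(n)}$, with weights bounded above and of finite multiplicity. We claim that $H_\bullet(E\otimes X)_0=0$. The complex is finite and free, so we may work over a field. By (U1), $U^-$ is a semidirect product of $U_i$ with the integral form $U'$ of the enveloping algebra of the remaining negative root spaces. The $i$-th $SL_2$ acts integrably on $U'$. Using the bar complex of $U'$ in the Hochschild--Serre spectral sequence, it suffices to show that ${\rm Tor}^{U_i}_\bullet(\F,Z)$ has no $h_i$-weight $-1$ for a finite-dimensional $SL_2$-module $Z$. That weight space is dual to $H^\bullet(SL_2,Z^*\otimes R\Gamma(\mathbb P^1,\mathcal O(-1)))=0$ ([J], I.4.5). This proves the claim. For $s_iw>w$ it gives
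$$H_\bullet(N_w\otimes M_w)_0\simeq H_\bullet(N_{s_iw}\otimes M_w)_0\simeq H_\bullet(N_{s_iw}\otimes M_{s_iw})_0 .$$

All weights of $N_w\otimes M_w$ are at most $w(\Lambda-\nu)$. If $\Lambda-\nu\notin\Z\delta$, a suitable translation $w$ makes the $\delta$-coefficient of $w(\Lambda-\nu)$ negative, and we are done.

Let $\Lambda-\nu=n\delta$, and let $w$ be the translation by $2N\rho^\vee$ with $N$ large. Write $\fn^-=\fa_1\oplus\fa_2$, where $\fa_1=\fn^-\cap w\fn^-$. Then $\fa_1$ kills $v_{-w\nu}$ and $\fa_2$ kills $v_{w\Lambda}$. By (U1) and triangularity, $u\mapsto u(v_{-w\nu}\otimes v_{w\Lambda})$ maps $U^-$ onto $N_w\otimes M_w$. It is bijective in weights $\ge0$ provided that $U(\fa_1)\to\C M_w$ and $U(\fa_2)\to\C N_w$ are injective in weights $\ge-n\delta$ of the source. Then the homology is that of a free module in a weight other than that of its generator, so it vanishes.

After applying the Chevalley involution to $N_w$, both injectivity statements follow from one fact. A fixed finite set of monomials $yu$ gives independent vectors $yuv_{w\Lambda}$ for large $N$. Here $y$ is a PBW monomial in the $x_{-\a}(m)$ with $\a>0$, $m\in\Z$, and $u$ is a monomial in the $h(-m)$ with $m>0$.

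To see this, note that $uv_{w\Lambda}$ is killed by the $x_\a(m)$ with $\a>0$ and $m$ bounded, and that its finite weight is $\la+2Nk\rho^\vee$. So $(yuv_{w\Lambda},y'u'v_{w\Lambda})$ is a polynomial in $N$ of degree at most $\min(\deg y,\deg y')$. If both degrees equal $j$, the coefficient of $N^j$ is a positive multiple of $\delta_{y,y'}(uv_{w\Lambda},u'v_{w\Lambda})$. After rescaling by $N^{-\deg y/2}$, the Gram matrix therefore has a positive definite limit.\qed

\subsection{A determinant formula}

For a graded lattice $M$ with a form, set $\cD(M)=\sum_\mu\log|\det M_\mu|\,e^\mu$. Define $\cD_p(M)$ in the same way with $\ord$ in place of $\log$.

Let $W_K$ be the semidirect product of the finite Weyl group with $KQ^\vee$, acting on $P$. Put $[x:\la]=\epsilon(w)$ if $x=w(\la+\rho)$ with $w\in W_K$, and $[x:\la]=0$ otherwise. For $\kappa\in\{K,\ell\}$ and $\la,\mu\in P_k$ define
$$T^\kappa_{\la\mu}(m,n)=\sum_\a[\mu+\rho+n\a:\la],$$
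the sum being over the roots with $K_\a=\kappa$ and $(\mu+\rho)(\a^\vee)\equiv m-n\pmod\kappa$. This depends only on $m,n$ modulo $\kappa$, and
\begin{equation}\label{esym}
T^\kappa_{\la\mu}(m,n)=T^\kappa_{\la\mu}(-m,-n)=-T^\kappa_{\la\mu}(n,m)=T^\kappa_{\mu\la}(m,-n).
\end{equation}
For the first two equalities replace $\a$ by $-\a$, and note that $s_\a(\mu+\rho+n\a)\equiv\mu+\rho-m\a$ modulo $KQ^\vee$. For the last, transport $\a$ by $w^{-1}$. Put $\vartheta=\sum_{m,n\ge1}q^{mn}$ and
$$J_{\la\mu}=\sum_\kappa\sum_{m,n\ge1}\ord(m)\,T^\kappa_{\la\mu}(m,n)\,q^{mn/\kappa}+\delta_{\la\mu}\,\ord\Big(\prod_{\a\ {\rm simple}}K_\a\Big)\vartheta .$$
For semisimple $\fg$, let $J^{(i)}$ be the matrix of $\fg_i$, tensored with the identity on the other factors. Let $\chi_\la$ be the character of $W(\la,0)$, with $q$ recording the $L(0)$-weight.

\begin{thm}\label{tdet}
We have
$$\cD_p(W_\Z(\la))=\sum_\mu\Big(\sum_iJ^{(i)}+\ord(\disc(L))\,\vartheta\Big)_{\la\mu}\chi_\mu .$$
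\end{thm}

\pf First let $\fg$ be simple and $L=0$. Put $R=\prod_{\xi>0}(1-e^{-\xi})^{m_\xi}$, where $m_\xi$ is the multiplicity of the affine root $\xi$. Let $\fn^-_\Z$ be spanned by the Chevalley basis. For a complex with finite homology, let $\tor=\sum(-1)^j\log|H_j|$, taken weight by weight.

Let $M$ be a $\Z$-free graded $U^-$-module with weights bounded above and of finite multiplicity. Antisymmetrization maps the complex $C(M)=\bigwedge\fn_\Z^-\otimes M$ to the normalized bar complex computing $H_\bullet(M)$. It is a quasi-isomorphism over $\Q$. The value of $\tor$ on its cone is additive in $M$, and $M$ is filtered by trivial modules. So this value is $\Xi\cdot\ch M$ for a series $\Xi$ independent of $M$.

Take $M=U^-$. In nonzero weights the bar complex is acyclic, and so is $C(U(\fn^-_\Z))$. Each basis element in (U1) is a PBW monomial divided by the factorials of its exponents, plus terms of lower degree. Hence the logarithms of the indices $[U^-:U(\fn_\Z^-)]$ have generating series $R^{-1}I$, where
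$$I=\sum_{\xi>0}\sum_{n\ge1}m_\xi\log n\;e^{-n\xi}.$$
So $\Xi=-IR$. Now take $M=L_\Z(\Lambda)$ and a dominant $\nu<\Lambda$. Proposition \ref{pvanish} gives $\tor\,C(M)_\nu=[IR\,\ch M]_\nu$, where brackets denote a coefficient.

By Garland's formula ([Ku], Theorem 3.4.2), the Laplacian on $C(M)_\nu$ is the scalar $c=\frac12(|\Lambda+\rho|^2-|\nu+\rho|^2)>0$. For a complex of Euclidean lattices with scalar Laplacian, splitting into two-term complexes gives
$$2\,\tor(C)+\sum_j(-1)^j\log\det C_j=-\log c\,\sum_j(-1)^jj\,{\rm rank}\,C_j .$$
Let $g_\xi$ be the Gram determinant of $(\fn_\Z^-)_{-\xi}$. It is $2/\<\xi,\xi\>$ for real $\xi$ and $\det Q^\vee$ for imaginary $\xi$. Substituting, we get
\begin{equation}\label{eRD}
[R\,\cD(M)]_\nu=\Big[R\,\ch M\sum_{\xi>0}\sum_{n\ge1}\big(m_\xi\log(c/n^2)+\log g_\xi\big)e^{-n\xi}\Big]_\nu .
\end{equation}
The series $\cD(M)$ is Weyl group invariant, so (\ref{eRD}) is the coefficient in $\cD(M)$ of the irreducible character with highest weight $\nu$.

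By the Weyl--Kac formula, the contributions to (\ref{eRD}) come from the solutions of $\nu+\rho+n\xi=w(\Lambda+\rho)$. Suppose $\xi$ is real with finite part $\a$, and put $m=n+(\nu+\rho)(\xi^\vee)>n$. Then $c=Kmn/K_\a$ and the contribution is $\epsilon(w)\log(m/n)$. The lowest $L(0)$-weight is shifted by $c/K$. These terms add up to
$$\sum_\kappa\sum_{m>n}\log(m/n)\,T^\kappa_{\la\mu}(m,n)q^{mn/\kappa}=\sum_\kappa\sum_{m,n}\log m\;T^\kappa_{\la\mu}(m,n)q^{mn/\kappa},$$
by (\ref{esym}). If $\xi=m\delta$, then $w=1$ and $c=Kmn$. The terms $\log(m/n)$ cancel in pairs, leaving
$$\log(K^{{\rm rank}\,\fg}\det Q^\vee)\,\vartheta=\log\Big(|P/Q|\prod_{\a\ {\rm simple}}K_\a\Big)\vartheta.$$
Extracting the coefficient of $\log p$ proves this case.

In general, (\ref{etri}) shows that $W_\Z(\la)$ has the same determinants as the tensor product of the $L_\Z(\la^i)$ with the lattice $\cS'$ spanned by monomials in the coefficients of the $S^-(\b'_j,y)$. If the $\b'_j$ are orthonormal, $\cS'$ is a tensor power of the ring of symmetric functions with the Hall form, which is unimodular. The number of occurrences of a fixed $j$ in the monomials in the $\b'_j(-m)$ has generating series $\vartheta\,\ch\cS'$. So a linear change of the $\b'_j$ gives $\cD_p(\cS')=\ord(\det L')\,\vartheta\,\ch\cS'$. The theorem follows.\qed

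\subsection{An irreducibility criterion}

Put
$$d(x)=|P/KQ^\vee|^{-1/2}\prod_{\a>0}2\sin\frac{\pi\<x,\a\>}K,\qquad
\Pi(a)=\prod_{\a>0}4\sin^2\frac{\pi a\<\rho,\a\>}K,$$
and $d_\la=d(\la+\rho)$. We use the following standard facts ([K], Chapter 13). The function $d$ is alternating under $W_K$. We have $\sum d_\la^2=1$ and $d_\la\ge d_0>0$. As $t\to0^+$, the specialized characters satisfy
\begin{equation}\label{easy}
\chi_\la(e^{-t})/\chi_0(e^{-t})=d_\la/d_0+O(e^{-\varepsilon/t})
\end{equation}
for some $\varepsilon>0$. For $a$ prime to $\ell$, the number $\Pi(a)$ is a Galois conjugate of $\Pi(1)$. Thus $a\rho$ is regular and $\Pi(a)\ge\Pi(1)$.

\begin{de}{\em
The pair $(\fg,k)$ is {\em good at} the prime $p$ if either

(a) $p\nmid\ell$ and $\Pi(p)=\Pi(1)$, or

(b) $k=1$, and $\fg$ is of type $A$, $D$ or $E$, or is of type $B$ with $p\ne2$.}
\end{de}

For $p\nmid\ell$, condition (a) says that $p$ splits completely in the field generated by the global dimension $d_0^{-2}$.

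\begin{lem}\label{lone}
In case (b) we have $J=0$.
\end{lem}

\pf In types $A,D,E$, the main theorem of [BK] says that $\cD_p=\ord(|P/Q|)\vartheta\chi_0$ for the basic module. The other level one modules are its twists by diagram automorphisms.

In type $B$, the three modules are halves of Fock spaces of fermions $\psi^\pm_j(r),\phi(r)$, and the short root currents are $\psi_j^\pm\phi$ [F]. Over $\Z_{(p)}$, the lattice $L_\Z(\la)$ is stable under $S^\pm(\epsilon_j,y)=S^\pm(2\epsilon_j,y)^{1/2}$. By bosonization it is stable under all $\psi_j^+(r)\psi_j^-(s)$. Their commutators with the currents give all $\psi_j^\pm(r)\phi(s)$, and these generate the even Clifford algebra. So the lattice contains the unimodular lattice of Fock monomials. Being integral, it is unimodular.\qed

The Dirichlet series of $\sum c_aq^a$ is $\sum c_aa^{-s}$.

\begin{lem}\label{ldir}
Let $p\nmid\ell$, and let $Z_\la(s)$ be the Dirichlet series of $\sum_\mu J_{\la\mu}d_\mu/d_\la$. It is meromorphic. Its only possible pole in ${\rm Re}\,s>0$ is a simple pole at $s=1$, with residue
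$$\sum_{j\ge1}p^{-j}\log\big(\Pi(p^j)/\Pi(1)\big).$$
The function $Z=\sum d_\la^2Z_\la$ is holomorphic at $0$, and $Z(0)\le0$.
\end{lem}

\pf Put $u^\kappa(m,n)=\sum_\mu T^\kappa_{\la\mu}(m,n)d_\mu/d_\la$. Then
$$Z_\la(s)=\sum_{j\ge1}p^{-js}\sum_\kappa\kappa^s\sum_{m,n\ge1}u^\kappa(p^jm,n)(mn)^{-s}.$$
The inner sums are quadratic expressions in Hurwitz zeta functions and are periodic in $j$. By (\ref{esym}) and the Weyl denominator formula,
$$\sum_{m\bmod\kappa}u^\kappa(m,n)=\sum_{K_\a=\kappa}\frac{d(\la+\rho-n\a)}{d_\la}=\sum_{K_\a=\kappa}e^{2\pi in\<\rho,\a\>/K}=:f^\kappa(n).$$
By antisymmetry, the sum of $u^\kappa(m,n)$ over $n$ is $-f^\kappa(m)$. Since $f^\kappa$ has mean zero, there is no double pole. The residue of the $j$-th term is
$$p^{-j}\sum_\kappa\sum_{n\ge1}\frac{f^\kappa(n)-f^\kappa(p^jn)}n=p^{-j}\big(\log\Pi(p^j)-\log\Pi(1)\big).$$

Next, $t^\kappa(m,n)=\sum d_\la T^\kappa_{\la\mu}(m,n)d_\mu$ is antisymmetric and even in each variable. Hence $Z=\sum_{j\ge1} p^{-js}Z_j$, where
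$$Z_j(s)=\sum_\kappa\kappa^s\sum_{a,b\bmod\kappa}t^\kappa(p^ja,b)\,\xi_a(s)\xi_b(s),\qquad \xi_a(s)=\tfrac12\sum_{0\ne n\equiv a}|n|^{-s}.$$
We have $\xi_0(0)=-\frac12$. For $a\ne0$ we have $\xi_a(0)=0$ and $\xi_a'(0)=-\frac12\log|1-e^{2\pi ia/\kappa}|$. Also
$$t^\kappa(a,0)=\sum_\mu d_\mu^2\,\#\{\a: K_\a=\kappa,\ (\mu+\rho)(\a^\vee)\equiv a\},$$
and $t^\kappa(0,0)=0$. So $Z_j(0)=0$. Choosing $c$ with $cp^j\equiv1\pmod\ell$, we get
$$Z_j'(0)=\tfrac14\sum_\mu d_\mu^2\log\frac{d(c(\mu+\rho))^2}{d_\mu^2}\le\tfrac14\log\sum_\mu d(c(\mu+\rho))^2=0 .$$
The inequality is concavity of $\log$, and the last sum is a Galois conjugate of $\sum d_\mu^2=1$. If $e$ is the order of $p$ modulo $\ell$, then $Z(0)=(e\log p)^{-1}\sum_{j=1}^eZ_j'(0)\le0$.\qed

\begin{thm}\label{tcrit}
Let $\fg$ and $L$ be as in Section 2, and let $\F$ have characteristic $p>0$. The following are equivalent.

(1) $W_\F(0)$ is irreducible.

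(2) Every $W_\F(\la)$ is irreducible.

(3) $p\nmid\disc(L)$, and each $(\fg_i,k_i)$ is good at $p$.

\noindent They imply that $p\nmid k_\a$ for every root $\a$.
\end{thm}

\pf Clearly (2) implies (1). Assume (1). The vector $x_\a(-1){\bf 1}$ spans its weight space and has norm $k_\a$, so $p\nmid k_\a$.

We show that a factor $\fg_i$ with $p\mid\ell$ is in case (b). Here $p\mid K$ and $p\nmid r^\vee k$. A prime dividing $|P_i/Q_i|$ divides $h^\vee$ in the simply-laced types and equals $r^\vee$ otherwise. So $p\nmid|P_i/Q_i|$. The part of $W_\Z(0)$ of degree $2$ and weight $0$ is spanned by the vectors $x_\a(-1)x_{-\a}(-1){\bf 1}$, $h(-1)\tilde h(-1){\bf 1}$, $h(-2){\bf 1}$ and $\frac12(h(-1)^2+h(-2)){\bf 1}$, with $h,\tilde h\in\Gamma$. Since $Q_i^\vee$ is even, the Sugawara vector of $\fg_i$ pairs $p$-integrally with all of them. By (1) it lies in $\Z_{(p)}W_\Z(0)$. So the lowest conformal weights of all integrable $\hat\fg_i$-modules of level $k$ are $p$-integral. For $k\ge2$, the highest root has conformal weight $1-k/K$, a contradiction. For $k=1$ in types $C$, $F_4$, $G_2$, the highest short root has conformal weight $1-2/K$, $3/5$, $2/5$ respectively, again a contradiction.

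By Lemma \ref{lone}, the factors with $p\mid\ell$ have $J=0$. The characters $\chi_\mu$ are linearly independent over series in $q$, so the row $\la=0$ of the matrix in Theorem \ref{tdet} vanishes. Pair this row with $(d_\mu/d_0)$, where for semisimple $\fg$ we take $d_\mu$ to be the product over the factors. We get
$$\sum_{i:\ p\nmid\ell_i}Z_0^{(i)}(s)+\ord(\disc(L))\,\zeta(s)^2=0 .$$
The double pole gives $p\nmid\disc(L)$. All terms of the residues in Lemma \ref{ldir} are nonnegative, so $\Pi(p)=\Pi(1)$ for each remaining factor. This proves (3).

Assume (3), and put $\varphi=\sum_i\sum_{\la,\mu}d_\la J^{(i)}_{\la\mu}d_\mu$. In case (a), $\Pi(p^j)=\Pi(1)$ for all $j$. By Lemmas \ref{lone} and \ref{ldir}, the Dirichlet series $Z$ of $\varphi$ is holomorphic for ${\rm Re}\,s>0$, and $Z(0)\le0$.

Suppose that $\varphi(e^{-t})\ge c>0$ for all small $t>0$. By Landau's theorem, the Mellin integral $\int_0^\infty\varphi(e^{-t})t^{s-1}dt=\Gamma(s)Z(s)$ then converges for all $s>0$. Letting $s\to0^+$ gives $Z(0)\ge c$, which is false. Hence $\liminf_{t\to0^+}\varphi(e^{-t})\le0$.

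Let $r_\la$ be the graded dimension of the radical of $W_\F(\la)$. Coefficientwise, $r_\la$ is at most the specialization of $\cD_p(W_\Z(\la))$. The $J^{(i)}_{\la\mu}(e^{-t})$ grow at most polynomially in $1/t$. So Theorem \ref{tdet} and (\ref{easy}) give
$$0\le\sum_\la d_\la\,r_\la(e^{-t})/\chi_0(e^{-t})\le\varphi(e^{-t})/d_0+o(1).$$
Thus $r_\la/\chi_0\to0$ for all $\la$ along some sequence $t\to0^+$. If some radical is nonzero, it contains a homogeneous singular vector, of weight $\mu$ say. Then $r_\la\ge q^a(\chi_\mu-r_\mu)$ for a fixed $a$. Along the same sequence, the right side divided by $\chi_0$ tends to $d_\mu/d_0>0$. This contradiction proves (2).\qed

\section{Extended vertex operator (super)algebras over a field}

From now on $\F$ is algebraically closed, of characteristic $p\ge0$. Weak modules are defined by the truncation, vacuum and Jacobi axioms, and carry no grading. We call $A_\F$ {\em regular} if every weak module is a direct sum of irreducible ones. When $L'$ is positive definite, the irreducible modules found below are ordinary modules, so this agrees with the usage of [Li2].

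\subsection{Weak modules are loop modules}

We first reduce to a convenient lattice. Let $L^\dagger$ be the unimodular lattice spanned by a hyperbolic pair $e,f$ and an orthogonal vector $\epsilon$ of norm $1$. For suitable integers $a_j,n_j$, the vectors
$$\epsilon,\quad \epsilon+e,\quad \epsilon+f,\quad \b_j+a_j\epsilon+e+n_jf$$
form a basis of $L\oplus L^\dagger$ consisting of vectors of norm $1$. Passing from $L$ to $L\oplus L^\dagger$ does not change $\disc(L)$. It tensors $A_\Z$ and its standard modules with $V_{L^\dagger,\Z}$.

\begin{prop}\label{pweak}
Assume $B(\b_j,\b_j)=1$ for all $j$, and let $M$ be a cyclic weak $A_\F$-module. Then $M$ is graded by ${\rm Hom}(\Gamma,\Z)$. It carries operators $x_\a(m)^{(n)}$, $S^\pm(\b_j,y)$ and $e_{\b_j}$ that make it a loop module. They satisfy (\ref{efields}), and the $e_{\b_j}$ have the same commutation relations as on $A$. All these operators, and the grading, preserve every submodule.
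\end{prop}

\pf {\em Step 1: $M$ as a subquotient.} Let $w$ generate $M$. Choose $N$ with $b_mw=0$ for all generators $b$ and all $m\ge N$. Put
$$\tau=(1+z/s)^N,\qquad \mathcal O=\tau\,\Z[z][s^{\pm1}].$$
For $f\in\mathcal O$, the operator $b[f]=\Res_sf\,Y(b,s)$ acts on $A_\F[z]$. Define the $\F[z]$-linear map $\Theta:A_\F[z]\to M((z))$ by $\Theta(a)=Y_M(a,z)w$. Weak associativity gives
$$\Theta(b[f]a)=\Res_s f\,Y_M(b,s+z)\,\Theta(a),$$
with the right side expanded in nonnegative powers of $z$. So $b[f]$ preserves $\Omega=\Theta^{-1}(M[[z]])$. The constant term map $\pi:\Omega\to M$ intertwines $b[f]$ with $b[f|_{z=0}]$, and $z$ with $0$. Since $\pi({\bf 1})=w$, the map $\pi$ is onto.

Call an operator on $A_\F[z]$ {\em admissible} if on each vector it agrees with an element of the $\F[z]$-algebra generated by the $b[f]$. An admissible operator preserves $\pi^{-1}(M')$ for every submodule $M'$. So it descends to $M$ and preserves submodules. Identities among admissible operators descend as well.

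{\em Step 2: divided powers.} The commuting operators $x_\a[\tau s^m]$ have generating series $\tau x_\a(s)$. Its $n$-th divided power is $\tau^nY(b_{\a,n},s)$. By the recursion (\ref{erec}), $x_\a[\tau s^m]^{(n)}$ is admissible. We define $x_\a(m)^{(n)}$ on $M$ as its image. For any $f\in\mathcal O$, expanding in the $\tau s^m$ shows that $x_\a[f]^{(n)}$ is admissible with image $x_\a[f|_{z=0}]^{(n)}$. Moreover $Y_M(b_{\a,n},s)=x_\a(s)^{(n)}$. For each $u\in M$ there is $m_1$ with $x_\a(m)^{(n)}u=0$ for all $m>m_1$ and $n\ge1$.

We claim that
\begin{equation}\label{enil}
\mbox{for each $m_0$, almost all monomials $\textstyle\prod_{m\ge m_0}x_\a(m)^{(n_m)}$ kill $u$.}
\end{equation}
Suppose $n_m>k_\a$. The relation $x_\a(s)^{(n_m)}=0$ rewrites the monomial, applied to $u$, in terms of monomials with the same $n=\sum n_m$, the same $\sum mn_m$, and larger $\sum m^2n_m$. Only indices $\le m_1$ matter, so the process ends with monomials having all $n_m\le k_\a$. For these, $\sum mn_m<nm_0$ once $n$ is large. This proves (\ref{enil}).

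{\em Step 3: relations.} Lift $e_i=x_{\bar\a_i}(m_i)$ and $f_i=x_{-\bar\a_i}(-m_i)$ to
$$\tilde e_i=x_{\bar\a_i}[\tau s^{m_i}],\qquad \tilde f_i=x_{-\bar\a_i}[\tau s^{-m_i}].$$
The lifts satisfy the Serre relations, and $[\tilde e_i,\tilde f_j]=0$ for $i\ne j$, because these expressions have a finite weight that is neither a root nor zero. The Serre relations define $\fn^\pm$ ([K], Theorem 9.11). Hence $U^+$ and $U^-$ act by admissible operators, and so act on $M$. A real root vector $x_\a(m)$ of height $\pm j$ lifts to $x_\a[\tau^js^m]$, so this action agrees with Step 2.

Put $\tilde u=1+yy'\tau^2$. The Gauss decomposition in $SL_2$ gives
\begin{equation}\label{egauss}
e^{y\tilde e_i}e^{y'\tilde f_i}=\exp\big(y'x_{-\bar\a_i}[\tau s^{-m_i}/\tilde u]\big)\,\tilde C_i\,\exp\big(yx_{\bar\a_i}[\tau s^{m_i}/\tilde u]\big).
\end{equation}
Here $\tilde C_i$ is $\exp(\bar\a_i^\vee[\log\tilde u])$ times a scalar, and is a series in $yy'$. It is admissible by (\ref{egauss}). For a generator $b$ of weight $\mu$, it conjugates $b[f]$ to $b[f\tilde u^{\mu(\bar\a_i^\vee)}]$.

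Let $X^+(y)=\sum y^ne_i^{(n)}$ and $X^-(y)=\sum y^nf_i^{(n)}$ on $M$, and put $u=1+yy'$. Descending, we obtain
\begin{equation}\label{esl2}
X^+(y)X^-(y')=X^-(y'/u)\,C_i(u)\,X^+(y/u).
\end{equation}
Conjugation by $C_i(u)$ multiplies $Y_M(b,s)$ by $u^{\mu(\bar\a_i^\vee)}$. Computing $X^+(y)X^-(y')X^-(y'')$ in two ways from (\ref{esl2}) gives $C_i(u_1u_2)=C_i(u_1)C_i(u_2)$. By (\ref{enil}) and (\ref{esl2}), $C_i(u)$ applied to any vector is a Laurent polynomial in $u$. So $C_i(u)=u^{h_i}$ for a $\Z$-grading of $M$. These gradings commute, because each $C_j$ is an expression of weight zero in $e_j^{(n)},f_j^{(n)}$. Now (\ref{esl2}) is Kostant's commutation formula, so $M$ is an integrable weight module for $U_\F$.

{\em Step 4: finiteness and level.} Let $U_\a^+\subset U^+$ be generated by the divided powers of the root vectors with finite part $\a$. For $\a>0$ and $g\in t\Z[y_1,y_2,\dots][[t]]$, the Gauss decomposition in the completion of $U^+$ reads
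$$e^{\a^\vee[\log(1+g)]}=e^{-x_{-\a}[g/(1+g)]}\,e^{x_\a(0)}\,e^{x_{-\a}[g]}\,e^{-x_\a[1/(1+g)]}.$$
Taking $1+g=\prod(1-y_mt^m)^{-1}$ and using (U1), we see that $U^+$ is a finite product of rings $U^+_\a$. By (\ref{enil}), almost all homogeneous components of $U^+$ kill a given vector.

Suppose that $\hat\fg_i$ acts with level $k'$ on some summand of $M$. By (U2), that summand contains a nonzero quotient $M'$ of a Weyl module of level $k'$. Let $\theta$ be the highest root of $\fg_i$. At level $k'$ we have $b_{\theta,n}=0$ for $n>k'$, and $(b_{-\theta,k'})_{2k'-1}b_{\theta,k'}={\bf 1}$. So $k'$ is the largest $n$ for which $x_\theta(s)^{(n)}\neq0$ on $M'$. The same identities in $A_\F$ show that this largest $n$ is $k_i$. Hence $M$ has level $\bk$.

{\em Step 5: the lattice operators.} Let $\b=\b_j$. The modes of $e^{\pm\b}$ satisfy the Clifford relations. This includes the vanishing of their squares when $p=2$, since $Y_M(e^{\pm\b},s)^2=0$. So $M=\mathcal F\otimes M^0$, where $\mathcal F$ is the charged Fock space. Likewise $A_\Z=\mathcal F_\Z\otimes A^0$, where $A^0$ is the commutant. The boson--fermion correspondence over $\Z$ [DKK] defines $S^\pm(\b,y)$, $e_\b$ and the charge $\b(0)$ on $\mathcal F$, hence on $M$. They satisfy (\ref{efields}) and agree on each vector with elements of the Clifford algebra. Almost all monomials in the coefficients of $S^+(\b,y)$ kill a given vector. By Step 3, $S^\pm(\b,y)$ and the charge preserve the $U^0$-weights, and $e_\b$ shifts them as it does on $A$.

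A generator $b$ of charge $c$ is killed by $\b(m)$ for $m>0$, so it lies in $e^{c\b}\otimes A^0$. Hence $Y_M(b,s)$ has the same commutation relations with the operators just defined as it has on $A$. By (\ref{erec}), so do the $x_\a(m)^{(n)}$.

Finally, let $O_j$ be one of $S^\pm(\b_j,y)$, $e_{\b_j}$, $y^{\b_j(0)}$, and let $O_l$ be the corresponding operator for $\b_l$. By what was just shown, $O_jO_l^{-B(\b_j,\b_l)}$ commutes with the modes of $e^{\pm\b_l}$, up to the same signs as on $A$. This gives the remaining relations.\qed

\subsection{A complete reducibility theorem}

A character $\sigma:L\to\F^\times$ of finite order acts on $A_\F$ through the $L$-grading. Over $\C$ these are exactly the automorphisms considered in [Li2, Theorem 4.4].

\begin{thm}\label{tmain}
Let $\fg$, $\bk$ and $L$ be as in Section 2.

(1) Every irreducible weak $A_\F$-module is a quotient of $W(\la,\g)[L]_\F$ for some integral $(\la,\g)$.

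(2) The following are equivalent: (i) $A_\F$ is regular; (ii) $A_\F$ is simple; (iii) either $p=0$, or $p\nmid\disc(L)$ and every $(\fg_i,k_i)$ is good at $p$.

(3) Under these conditions the $W(\la,\g)[L]_\F$ are irreducible, and two of them are isomorphic exactly when they are so over $\C$. For every $\sigma$ as above, every $\sigma$-twisted weak module is a direct sum of irreducible ones, and these are the reductions of Li's twisted modules $W(\la,\g)[L]$.
\end{thm}

\pf First assume that all $\b_j$ have norm $1$. By Proposition \ref{pweak}, a nonzero cyclic weak module $M$ has a singular vector $v$ of some integral weight $(\la,\g)$. Lemma \ref{lloop} gives a map of loop modules $\phi:W_\F(\la)\to M$ with $\phi(v_\la)=v$. Extend it to $W(\la,\g)[L]_\F$ by
$$e_{\b_1}^{n_1}\cdots e_{\b_d}^{n_d}u\mapsto e_{\b_1}^{n_1}\cdots e_{\b_d}^{n_d}\phi(u).$$
This map commutes with all the operators of Proposition \ref{pweak}. By (\ref{efields}) it is an $A_\F$-homomorphism. This proves (1).

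Assume (iii). All $W_\F(\la)$ are irreducible, by Theorem \ref{tcrit} if $p>0$. By Lemma \ref{lloop}, $M$ is generated by singular vectors. So every weak module is a sum of images of modules $W(\la,\g)[L]_\F$.

On these modules, the weight grading and the operators of Proposition \ref{pweak} are determined by the vertex operators, through (\ref{erec}), (\ref{esl2}) and the Clifford algebras. So they are respected by submodules and homomorphisms. The summands $e^\b\otimes W_\F(\la)$ are irreducible loop modules with distinct $\h'$-weights, permuted transitively by the $e_\b$. Hence $W(\la,\g)[L]_\F$ is irreducible, and (i) and (ii) follow. Each summand has the same character as over $\C$, so its singular vector has the same weight. Two of these modules are isomorphic exactly when they share a singular weight, which is the same condition as over $\C$.

For general $L$, apply these results to $M\otimes V_{L^\dagger,\F}$, which has $M$ as an $A_\F$-direct summand. The standard modules for $L\oplus L^\dagger$ are the $W(\la,\g)[L]_\F\otimes V_{L^\dagger,\F}$. Over $A_\F$ they are direct sums of copies of $W(\la,\g)[L]_\F$. Submodules and isomorphisms can be tensored with $V_{L^\dagger,\F}$. So all the conclusions above hold for $L$.

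Suppose that (iii) fails. By Theorem \ref{tcrit}, the radical of $W_\F(0)$ is nonzero. Tensoring it with $\F[L]$ gives a submodule of $A_\F$. The vectors $a_{-n-1}{\bf 1}$, with $a$ in this submodule and $n\ge0$, span a nonzero ideal $I$. It is graded by $L$ and by $L(0)$-weight, and has no component of bidegree $(0,0)$. So (ii) fails. If (i) held, we could write $A_\F=I\oplus I'$ as modules, and ${\bf 1}=u+u'$ accordingly. For homogeneous $a\in I$ we would have $a_{-1}u'\in I\cap I'=0$. The component of $u'$ in bidegree $(0,0)$ is ${\bf 1}$, so $a=0$. This is a contradiction, and (2) is proved.

It remains to treat twisted modules. The order $T$ of $\sigma$ is invertible in $\F$. Represent $\sigma$ by an element $\xi\in\h'$ with $B(\xi,L)\subset\frac1T\Z$. If $p>0$, then $p\nmid\det\Gamma$ by Theorem \ref{tcrit}, so $\xi\in\Z_{(p)}\Gamma$. Therefore Li's operator $\Delta(\xi,z)=z^{\xi(0)}S^+(-\xi,-z^{-1})$ is defined on $A_\F$. It fixes ${\bf 1}$ and satisfies
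$$\Delta(\xi,z)Y(a,z_0)=Y(\Delta(\xi,z+z_0)a,z_0)\Delta(\xi,z).$$
By the argument of [Li1, Section 5], which uses only these identities, $Y_M\mapsto Y_M(\Delta(\xi,z)\,\cdot\,,z)$ takes weak modules to twisted weak modules. Its inverse is given by $-\xi$. It takes $W(\la,\g)[L]_\F$ to the reduction of $W(\la,\g+\xi)[L]$. This proves (3).\qed

\subsection{Fusion rules}

In this subsection $p>0$ and the conditions of Theorem \ref{tmain}(2) hold. We first consider one simple factor $(\fg,k)$.

Let $E_\mu$ be the top component of $L_\Z(\mu)$. Make it a $U_\Z$-module by evaluation at $t=1$, so that $f_0$ acts as $x_\theta$. For an integrable module $X$ of level $k$, let $\mathcal H_\nu(X)$ be the part of finite weight $\nu$ in the $U^-$-coinvariants of $X$. By (U2),
$$\cB(\la,\mu,\nu):=\mathcal H_\nu(L_\Z(\la)\otimes E_\mu)=\Big(E_\mu\Big/\sum_i\sum_{n>\Lambda(h_i)}f_i^{(n)}E_\mu\Big)_{\nu-\la}.$$
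The rank of this group is the fusion rule $N_{\la\mu}^\nu$ over $\C$ ([FZ], [FF]).

\begin{lem}\label{ltors}
For $\la,\mu,\nu\in P_k$, the group $\cB(\la,\mu,\nu)$ has no $p$-torsion.
\end{lem}

\pf Let $N_\mu$ and $N^\F_\mu$ be the matrices with entries ${\rm rank}\,\cB(\la,\mu,\nu)$ and $\dim\cB(\la,\mu,\nu)\otimes\F$. Then $N_\mu^\F\ge N_\mu$ entrywise, and we must prove equality.

Call $g\in P_k$ {\em small} if it is minuscule or is the highest short root $\theta_s$. For small $g$, every nonzero weight $\nu-\la$ of $E_g$ is extremal, and then $\cB(\la,g,\nu)=\Z$ by dominance of $\nu$. The zero weight space of $E_{\theta_s}$ has a basis indexed by the short simple roots. Outside the simply-laced types, $\cB(\la,\theta_s,\la)$ is its quotient by some of the basis vectors. In the simply-laced types it is $Q^\vee/\<\bar\a_i^\vee:\Lambda(h_i)=0\>$. The order of its torsion is the greatest common divisor of the comarks at the nodes with $\Lambda(h_i)\ne0$. This divides $k$, so it is prime to $p$. Thus $N_g^\F=N_g$ for small $g$.

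This settles level one in the simply-laced types. In all other cases $p\nmid|P/Q|$. If $r^\vee>1$, this follows from $p\nmid r^\vee$. If $r^\vee=1$ and $k\ge2$, it holds because $|P/Q|$ is the Gram determinant of the zero weight space of $E_\theta$. So by Theorem \ref{tcrit} and Lemma \ref{lloop}, applied with $L=0$, loop modules for $\hat\fg$ alone are completely reducible.

We claim that the matrices $N_\mu^\F$ commute. Work over $\F$, and let $x(m)$ act on $E_\mu[z^{\pm1}]$ as $z^mx$. In $X=L_\F(\la)\otimes E_\mu[z^{\pm1}]$, let $X_0$ be the submodule generated by $v_\la\otimes E_\mu[z]$. Then $X=X_0[z^{-1}]$. The quotient $X_0/z^nX_0$ is generated by a finite-dimensional graded $U^+$-stable subspace. It is therefore a loop module, and by complete reducibility it is isomorphic to $(X_0/zX_0)^{\oplus n}$.

The $\F[z]$-module $C=\mathcal H_\nu(X_0\otimes E_{\mu'})$ is finitely generated, being spanned by the image of $v_\la\otimes E_\mu[z]\otimes E_{\mu'}$. By the previous paragraph, $\dim C/z^nC=n\dim C/zC$ for all $n$. Hence
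$${\rm rank}\,C=\dim C/zC=\sum_\eta[X_0/zX_0:L_\F(\eta)]\,(N^\F_{\mu'})_{\eta\nu}.$$
Taking $\mu'=0$ identifies the multiplicity with $(N_\mu^\F)_{\la\eta}$. So ${\rm rank}\,C=(N_\mu^\F N_{\mu'}^\F)_{\la\nu}$. On the other hand, ${\rm rank}\,C$ is the dimension over $\F(z)$ of
$$\Big(E_\mu\otimes E_{\mu'}\otimes\F(z)\Big/\sum_i\sum_{n>\Lambda(h_i)}{\rm im}\,f_i^{(n)}\Big)_{\nu-\la},\qquad f_0=z^{-1}x_\theta\otimes1+1\otimes x_\theta .$$
Rescaling $f_0$ and replacing $z$ by $z^{-1}$ shows that this is symmetric in $\mu$ and $\mu'$. The claim follows.

The symmetric matrix $G=\sum_{g\ {\rm small}}N_g$ is irreducible. Indeed, any nonzero $\la\in P_k$ can be lowered inside $P_k$ by subtracting a nonzero weight of some small $E_g$. In the simply-laced types, either $\la$ is minuscule or $\la-\a$ is dominant for a positive root $\a$ [S]. In the other types, each fundamental weight is such a weight, or differs by one from a lower fundamental weight of no greater level.

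The Perron--Frobenius eigenvector of $G$ is ${\bf d}=(d_\la)$. Since $N_\mu^\F$ commutes with $G$, it has ${\bf d}$ as an eigenvector. Its row $\la=0$ is $(\delta_{\mu\nu})$, so the eigenvalue is $d_\mu/d_0$, as it is for $N_\mu$. Thus $(N_\mu^\F-N_\mu){\bf d}=0$, which forces $N^\F_\mu=N_\mu$.\qed

An {\em intertwining operator} over $\F$ is required to satisfy the Jacobi identity and to be homogeneous for the gradings by $H$-weight and $L(0)$-weight. Over $\C$ this is equivalent to the usual definition.

\begin{thm}\label{tfusion}
If $A_\F$ is regular, the fusion rules of the modules $W(\la,\g)[L]_\F$ are equal to those over $\C$.
\end{thm}

\pf Let $W_a=W(\la_a,\g_a)[L]$ for $a=1,2,3$, with their lattices over $\Z_{(p)}$. By homogeneity, both fusion rules vanish unless $\g_3\in\g_1+\g_2+L'$. By Theorem \ref{tmain}(3) we may then relabel $W_3$ so that $\g_3=\g_1+\g_2$. Put $\cB=\bigotimes_i\cB(\la_2^i,\la_1^i,\la_3^i)$. By [Li2, Section 3.3], the fusion rule over $\C$ is ${\rm rank}\,\cB$.

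Setting $z=1$ turns an intertwining operator into a linear function $\psi$ of $H$-weight zero on $W_3^*\otimes W_1\otimes W_2$. The Jacobi identity says that the three insertions of a field $Y(b,s)$ into $\psi$ are expansions of one rational function with poles at $0,1,\infty$. We allow $\psi$ to take values in any $\Z_{(p)}$-module. Let $v\in W_2$ and $v^*\in W_3^*$ be the highest weight vector and the dual highest weight vector in $L$-degree zero. We claim that $\psi$ is determined by the function $\psi(v^*,\cdot,v)$ on $E_{\la_1}$, and that this function factors through $\cB$.

Let $e\in E_{\la_1}$ and $u\in E_{\la_2}$, and insert $b_{-\a_i,n}$ into $\psi(v^*,e,u)$, for a finite simple root $\a_i$. The resulting function has poles of order at most $n$ at $0$ and $1$, and is $O(s^{-2n})$ at infinity. So it is a constant times $s^{-n}(s-1)^{-n}$. Comparing leading coefficients,
$$\psi(v^*,f_i^{(n)}e,u)=(-1)^n\psi(v^*,e,f_i^{(n)}u).$$
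Inserting $b_{\theta,n}$ with $u=v$ gives a constant times $(s-1)^{-n}$. This yields the same identity for $f_0$ and $u=v$. Hence $\psi(v^*,\cdot,v)$ factors through $\cB$, and it determines $\psi(v^*,e,u)$ for all $e$ and $u$.

Suppose that these values vanish. After tensoring with $V_{L^\dagger}$, we may assume that the $\b_j$ have norm $1$. For the Fock space of $\b_j$, a function satisfying the Jacobi identity is determined by its value on the three vacua. So $\psi$ is the standard three-point function on that tensor factor. It therefore satisfies the usual identities with $S^\pm(\b_j,y)$.

Work in $L$-degree zero, and let $C_1$ be the span of the $b_{-m}w$ with $m\ge1$ and $b\in W_\Z(0)$ of positive weight. It is stable under the Kostant form of $\fg$. By (\ref{erec}) and induction on $n$, it contains the image of $x_\a(m)^{(n)}$ for $m<0<n$. So every vector of positive degree is a sum of an element of $C_1$ and of images of nonconstant coefficients of the $S^-(\b_j,y)$. The functional $v^*$ kills all such vectors. Hence in $\psi(v^*,w_1,w_2)$, each of these degree-raising operators can be moved from one argument to the other, where it becomes a combination of operators that do not raise the degree. By induction on the total degree, $\psi(v^*,w_1,w_2)=0$.

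By unimodularity, $v^*$ generates the $L$-degree zero part of $W_3^*$ as a loop module. So $\psi$ vanishes in $L$-degree zero. These components generate $W_1$ and $W_2$, and hence $\psi=0$. This proves the claim.

With values in $\F$, the claim and Lemma \ref{ltors} bound the fusion rule over $\F$ above by ${\rm rank}\,\cB$. With values in $\Q/\Z_{(p)}$, the claim shows that a $\Q$-valued $\psi$ is $p$-integral as soon as $\psi(v^*,\cdot,v)$ is. So the $p$-integral functions form a free module of rank equal to ${\rm rank}\,\cB$. A basis stays independent modulo $p$, which gives the opposite inequality.\qed

\subsection{The algebras $A_k(\fg)$}

Gannon and Schopieray [GS] determined the field generated by the global dimension for every $(\fg,k)$. It is $\Q(\cos(2\pi/\ell))$, with explicit exceptions at levels $k\le5$. Outside these exceptions, condition (a) reads $p\equiv\pm1\pmod\ell$.

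The table gives $\disc(L)$ for the lattices chosen in [Li2, Section 4], the value of $\ell$, and a range of $k$ free of exceptions.
$$\begin{array}{c|c|c|c}
\fg&\disc(L)&\ell&\mbox{range}\\ \hline
sl(n+1)&k&k+n+1&k\ge2\\
C_n&nk&2(k+n+1)&k\ge3\\
D_n,\ n\mbox{ odd}&3nk&k+2n-2&k\ge3\\
D_n,\ n\mbox{ even}&k^2(n+1)(2n-1)&k+2n-2&k\ge3\\
E_6&2k&k+12&k\ge4\\
E_7&k&k+18&k\ge4
\end{array}$$
In each row, a prime $p\ge\ell-1$ cannot divide $\disc(L)$. Theorems \ref{tmain} and \ref{tfusion} therefore give:

\begin{coro}
In the ranges of the table, $A_k(\fg)$ is regular in characteristic $p>0$ if and only if $p\equiv\pm1\pmod\ell$. Its irreducible modules and fusion rules are then those of characteristic zero. The algebras $A_1(sl(n+1))$ are regular in every characteristic.\qed
\end{coro}

For example, Feigin and Miwa's algebra $A_3$ is regular in characteristics $11$, $19$ and $29$, and is not simple in characteristics $7$, $13$ and $17$.

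\end{document}
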